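\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}

\title{A short proof of the intersection theorem for $\{0,\pm1\}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and Kupavskii determined, for fixed $k$ and large $n$, the largest size of a family of vectors from $\{0,\pm1\}^n$, each with $k$ nonzero coordinates, in which all scalar products are at least a prescribed integer. In this paper we give a short, self-contained proof of their theorem. Non-positive bounds of both parities are handled by one inequality, which comes from a dimension argument and a double count. Positive bounds are then reduced to the bound zero. The proof works for all $n\ge 3^kk^2$.
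\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and ${[n]\choose k}$ for the family of its $k$-element subsets. A family of sets is \textit{intersecting} if no two of its members are disjoint. The study of such families began with the following result.

\begin{thm*}[Erd\H os, Ko and Rado \cite{EKR}] For $n\ge 2k$, an intersecting subfamily of ${[n]\choose k}$ has at most ${n-1\choose k-1}$ members.
\end{thm*}

Among its early relatives are Katona's theorem \cite{K} on families with small pairwise unions, Kleitman's theorem \cite{Kl} on families with small pairwise symmetric differences, and the Hilton--Milner inequality \cite{HM} for two cross-intersecting families.

The size of the intersection of two sets is the scalar product of their characteristic vectors, so the same questions can be asked about vectors with coordinates in $\{0,\pm1\}$. Frankl and Kupavskii studied them in a series of papers. For $s\ge t\ge1$ let $\V(n,s,t)$ consist of the vectors of length $n$ with $s$ coordinates $1$, $t$ coordinates $-1$ and all other coordinates $0$, and put
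$$g(n,s,t):=\max\big\{|\V|:\V\subset\V(n,s,t),\ \langle\bv,\bw\rangle>-2t\text{ for all }\bv,\bw\in\V\big\}.$$
This function was determined for $t=1$ in \cite{FK1} and estimated for general $t$ in \cite{FK2,FK3}. We need nothing about it beyond the definition.

In \cite{FK} (corrected in \cite{FKc}) they fixed only the number of nonzero coordinates and solved the resulting problem for large $n$. The purpose of this paper is to give a simpler proof of that theorem. We state it and discuss the earlier proofs in Section~\ref{sec2}. Section~\ref{sec3} contains two classical lemmas with their proofs, and the theorem is proved in Section~\ref{sec4}. No other results are used.

\section{Families of $\{0,\pm1\}$-vectors}\label{sec2}

For $\bv=(v_1,\ldots,v_n)\in\{0,\pm1\}^n$ put $P(\bv)=\{x:v_x=1\}$, $N(\bv)=\{x:v_x=-1\}$ and $S(\bv)=P(\bv)\cup N(\bv)$. Let $\LL_k$ be the set of all such vectors with $|S(\bv)|=k$. We are interested in
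$$F(n,k,l):=\max\big\{|\V|:\V\subset\LL_k,\ \langle\bv,\bw\rangle\ge l\text{ for all }\bv,\bw\in\V\big\}.$$
For even $l$ with $0\le l<k$ put $f(k,l):=\sum_{i=0}^{l/2}{k\choose i}$.

\subsection{The result}

\begin{thm}[Frankl, Kupavskii \cite{FK,FKc}]\label{thm1} Let $k\ge1$ and $n\ge 3^kk^2$. Then
\begin{align*}
1.\quad F(n,k,l)&={n-l\choose k-l} &&\text{for }0\le l\le k,\\
2.\quad F(n,k,-l)&=f(k,l){n\choose k} &&\text{for even }0\le l<k,\\
3.\quad F(n,k,-l)&=g\Big(n,k-\frac{l+1}2,\frac{l+1}2\Big)+f(k,l-1){n\choose k} &&\text{for odd }0<l<k.
\end{align*}
\end{thm}

In \cite{FK} the range in parts 2 and 3 is written as $l\le k$. For $l=k$ the condition on scalar products is void, so $F(n,k,-k)=2^k{n\choose k}$, while $f$ or $g$ would be taken outside its domain. The theorem is stated there for $n\ge n_0(k)$, and the value $4^kk^2$ is given for part 2.

\subsection{Earlier proofs}

The proof in \cite{FK} uses two kinds of shifting. Part 1 relies on Frankl's theorem on $l$-intersecting families \cite{F1}. Part 2 relies on the Hilton--Milner inequality and on Katona's union theorem together with its case of equality. Part 3 needs a further variant of Katona's theorem, again with the case of equality, which is proved by a separate induction. Cherkashin and Kiselev \cite{CK} proved part 2 in a stronger form, with only the scalar product $-l-1$ forbidden, which we do not consider here. They combine Kleitman's theorem, Frankl's description of its extremal families \cite{F2} and averaging over hypergraphs built from Reed--Solomon codes.

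Both proofs apply an extremal theorem to the vectors with a given support, and need its case of equality to compensate for the vectors to which it does not apply. We instead compare the vectors having too many $-1$'s directly with the vectors that they exclude. This comparison has a factor to spare, and the spare factor pays for all exceptional vectors. As a result, no extremal families have to be identified and the parity of $l$ plays no role. Part 1 follows from the case $l=0$.

Several ingredients are borrowed. Up-shifting goes back to Kleitman \cite{Kl}. Its use in this problem is from \cite{FK}, and so is the idea behind Claim~\ref{clawild}, that two vectors which are opposite on $l+1$ coordinates exclude many others. Lemma~\ref{lemshadow} is Katona's \cite{K}, and the proof we include is the rank argument of Frankl and Wilson \cite{FW} and Frankl and F\"uredi \cite{FF}. Claim~\ref{clatame} follows Katona's way of deducing his union theorem from the shadow inequality. The dichotomy in part 1 is the standard large-$n$ argument originating in \cite{EKR}.

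\section{Shifting and shadows}\label{sec3}

We call $\V\subset\LL_k$ \textit{up-shifted} if changing a $-1$ to $1$ in a member of $\V$ always gives a member of $\V$.

\begin{lem}\label{lemshift} The maximum $F(n,k,-l)$ is attained by an up-shifted family.
\end{lem}

\begin{proof} Among the families attaining the maximum, choose $\V$ with the smallest total number of $-1$'s. Fix $x\in[n]$. If $v_x=-1$, let $\bv^+$ be obtained from $\bv$ by changing this coordinate to $1$. Simultaneously replace by $\bv^+$ every $\bv\in\V$ with $v_x=-1$ and $\bv^+\notin\V$. This does not change the size of the family. The scalar product of two members can drop only if one of them, $\bv$, is replaced, while the other, $\bw$, has $w_x=-1$ and is kept. But then $\bw^+\in\V$, so $\langle\bv^+,\bw\rangle=\langle\bv,\bw^+\rangle\ge-l$. Thus the new family also attains the maximum. By the choice of $\V$, nothing was replaced.
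\end{proof}

For a family of sets $\A$, let $\partial_d\A$ be the family of all $d$-sets contained in a member of $\A$.

\begin{lem}[Katona \cite{K}]\label{lemshadow} Let $0\le d\le a$ and $\A\subset{[n]\choose a}$. If $|A\setminus B|\le d$ for all $A,B\in\A$, then $|\A|\le|\partial_d\A|$.
\end{lem}

\begin{proof} For $D\subset[n]$ define $\chi_D:\A\to\mathbb R$ by $\chi_D(A)=1$ if $D\subset A$ and $\chi_D(A)=0$ otherwise. Let $U$ be the span of the functions $\chi_D$ with $|D|=d$. Clearly, $\dim U\le|\partial_d\A|$. The identity $(a-|D|)\chi_D=\sum_{x\notin D}\chi_{D\cup\{x\}}$ shows that $U$ contains every $\chi_D$ with $|D|\le d$. Hence it contains every polynomial of degree at most $d$ in the functions $\chi_{\{x\}}$. For $B\in\A$ we have $|A\setminus B|=\sum_{x\notin B}\chi_{\{x\}}(A)$, so $U$ contains the function
$$A\mapsto\prod_{e=1}^d\big(e-|A\setminus B|\big).$$
It is nonzero at $B$ and vanishes on the rest of $\A$. Therefore $\dim U=|\A|$.
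\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

For $1\le q\le k$ we have $q2^{q-1}{k\choose q}=k2^{q-1}{k-1\choose q-1}\le k3^{k-1}$. Thus the assumption on $n$ gives
\begin{equation}\label{eqn}
kq2^{q-1}{k\choose q}\le 3^{k-1}k^2\le n-k.
\end{equation}

\subsubsection*{Parts 2 and 3 of Theorem \ref{thm1}}

Fix $0\le l<k$ and put $r=k-l-1$. A subfamily of $\LL_k$ is \textit{admissible} if all its scalar products are at least $-l$. A vector $\bv\in\LL_k$ is \textit{light}, \textit{middle} or \textit{heavy} if $|N(\bv)|$ is, respectively, smaller than, equal to or larger than $(l+1)/2$.

We start with the lower bound. Since $\langle\bv,\bw\rangle\ge-|N(\bv)|-|N(\bw)|$, a light vector has scalar product at least $-l$ with every light or middle vector. If $l$ is even, there are $f(k,l){n\choose k}$ light vectors and no middle ones. If $l=2t-1$, there are $f(k,l-1){n\choose k}$ light vectors, and the largest admissible family of middle vectors has size $g(n,k-t,t)$ by definition. In both cases the value claimed for $F(n,k,-l)$ is exactly the largest size of an admissible family without heavy vectors.

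For the upper bound, take an up-shifted admissible family $\V$ of size $F(n,k,-l)$, which exists by Lemma~\ref{lemshift}. Let $\M$ be the set of light vectors missing from $\V$. It suffices to show that
\begin{equation}\label{eqmain}
\V\text{ contains at most }|\M|\text{ heavy vectors.}
\end{equation}
Indeed, deleting the heavy vectors and adding $\M$ then gives an admissible family without heavy vectors that is at least as large as $\V$.

Call a heavy vector $\bw\in\V$ \textit{tame} if $|N(\bv)\cup N(\bw)|\le l$ for every $\bv\in\V$ with $S(\bv)=S(\bw)$, including $\bv=\bw$. Otherwise call it \textit{wild}. Let $\T$ and $\W$ be the sets of tame and of wild vectors. The next two claims add up to \eqref{eqmain}.

\begin{cla}\label{clatame} We have $|\T|\le\big(1-\frac rk\big)|\M|$.
\end{cla}

\begin{proof} Let $\T_j$ and $\M_j$ consist of the vectors in $\T$ and $\M$ that have exactly $j$ coordinates $-1$. The set $\T_j$ is empty unless $(l+1)/2<j\le l$. Fix such a $j$ and put $i=l+1-j$, so that $1\le i<(l+1)/2$ and $k-j=i+r$. For a $k$-set $S$ and $y\in S$ consider
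$$\A=\big\{P(\bw)\setminus\{y\}:\bw\in\T_j,\ S(\bw)=S,\ w_y=1\big\}.$$
Its members have size $i+r-1\ge i-1$. Any $\bv,\bw\in\T_j$ with support $S$ satisfy
$$|P(\bw)\setminus P(\bv)|=|N(\bv)\cup N(\bw)|-j\le i-1,$$
so $|\A|\le|\partial_{i-1}\A|$ by Lemma~\ref{lemshadow}.

Let $D\in\partial_{i-1}\A$, and take $\bw$ as in the definition of $\A$ with $D\subset P(\bw)\setminus\{y\}$. The vector $\bu$ with $S(\bu)=S$ and $N(\bu)=D\cup\{y\}$ is light, and $|N(\bu)\cup N(\bw)|=i+j=l+1$. As $\bw$ is tame, $\bu\in\M_i$. Hence
$$\big|\{\bw\in\T_j:S(\bw)=S,\ w_y=1\}\big|\le\big|\{\bu\in\M_i:S(\bu)=S,\ u_y=-1\}\big|.$$
Summing over $S$ and $y$ gives $(i+r)|\T_j|\le i|\M_i|$. Since $i+r\le k$, we get $|\T_j|\le(1-\frac rk)|\M_{l+1-j}|$. Now sum over $j$.
\end{proof}

\begin{cla}\label{clawild} We have $|\W|\le\frac rk|\M|$.
\end{cla}

\begin{proof} Given $\bw\in\W$, choose $\bv\in\V$ with $S(\bv)=S(\bw)$ and $|N(\bv)\cup N(\bw)|\ge l+1$. Let $I(\bw)$ be an $(l+1)$-subset of this union containing as many elements of $N(\bw)$ as possible. Then
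\begin{itemize}
\item[(a)] more than half of the coordinates of $\bw$ in $I(\bw)$ are $-1$;
\item[(b)] some member of $\V$ coincides with $-\bw$ on $I(\bw)$.
\end{itemize}
Here (a) holds because $\bw$ is heavy. For (b), change to $1$ those $-1$'s of $\bv$ that lie in $N(\bw)$ and recall that $\V$ is up-shifted. If $r=0$, then (b) gives the forbidden scalar product $-k=-l-1$, so $\W$ is empty. Assume that $r\ge1$.

Join $\bw\in\W$ to every $\bu\in\LL_k$ that equals $-\bw$ on $I(\bw)$, vanishes on $S(\bw)\setminus I(\bw)$ and is non-negative outside $S(\bw)$. Each $\bw$ has exactly ${n-k\choose r}$ neighbours. All of them belong to $\M$, since they are light by (a) and satisfy $\langle\bu,\bw\rangle=-l-1$.

Now fix $\bu\in\M$ and one of the ${k\choose r}$ subsets $I\subset S(\bu)$ of size $l+1$. We count the neighbours $\bw$ of $\bu$ with $I(\bw)=I$. If there are any, then by (b) we can fix a vector $\bv\in\V$ that coincides with $\bu$ on $I$. Every such $\bw$ equals $-\bv$ on $I$, and yet $\langle\bv,\bw\rangle\ge-l$. So $w_x=v_x$ for one of the $r$ elements $x\in S(\bv)\setminus I$. Moreover, the $r$-set $S(\bw)\setminus I$, which contains $x$, is disjoint from $S(\bu)$. This leaves at most $r2^{r-1}{n-k-1\choose r-1}$ possibilities for $\bw$. Counting the edges in two ways, we obtain
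$$|\W|{n-k\choose r}\le|\M|{k\choose r}r2^{r-1}{n-k-1\choose r-1}.$$
As ${n-k-1\choose r-1}=\frac r{n-k}{n-k\choose r}$, the claim follows from \eqref{eqn} with $q=r$.
\end{proof}

\subsubsection*{Part 1 of Theorem \ref{thm1}}

The non-negative vectors of $\LL_k$ whose first $l$ coordinates equal $1$ give the lower bound. The upper bound is trivial for $l=k$, and for $l=0$ it is contained in part 2. Let $0<l<k$, put $q=k-l$, and let $\V\subset\LL_k$ be a nonempty family with all scalar products at least $l$. Assign to $\bv$ the $k$-set $E(\bv)=\{(x,v_x):x\in S(\bv)\}$. For $\bv,\bw\in\V$ we have $|E(\bv)\cap E(\bw)|\ge\langle\bv,\bw\rangle\ge l$.

Suppose that the sets $E(\bv)$, $\bv\in\V$, have $l$ elements in common. Deleting the corresponding $l$ coordinates, we get $|\V|\le F(n-l,q,0)$. This equals ${n-l\choose q}$ by part 2, which applies because $n-l\ge3^{k-1}k^2\ge3^qq^2$.

Otherwise, fix $\bv\in\V$, and for each $l$-subset $T$ of $E(\bv)$ choose $\bv_T\in\V$ with $T\not\subset E(\bv_T)$. For every $\bw\in\V$ the set $E(\bw)$ contains some such $T$. Since $|T\cap E(\bv_T)|<l$, it also contains one of the at most $k$ elements of $E(\bv_T)\setminus T$. These elements determine $l+1$ nonzero coordinates of $\bw$, so by \eqref{eqn}
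$$|\V|\le{k\choose l}k\,2^{q-1}{n-l-1\choose q-1}=\frac{kq2^{q-1}{k\choose q}}{n-l}{n-l\choose q}\le{n-l\choose k-l}.$$
This proves Theorem~\ref{thm1}. \qed

\end{document}
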